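\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\numberwithin{equation}{section}

\begin{document}
\title[Green function on rhombus torus via Rolle's theorem]
{Green function with two singularities on a rhombus torus: a proof by Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(z)$ be the Green function of a rhombus torus and let
$G_p(z)=\frac12(G(z+p)+G(z-p))$, where $\wp(p)$ is real. Chen, Fu, Lin and Song
(2026) found the exact number of nontrivial critical points of $G_p$ on the axes
of symmetry, using the conditional stability sets of a generalized Lam\'e
equation. We give a short proof of their complete classification by calculus in
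one variable. Along either axis, the second derivative of $G_p$ is a polynomial
of degree at most two in $1/(\wp(z)-\wp(p))$. Both the number of critical points
and the order of the thresholds follow from Rolle's theorem and the signs of the
three coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau=\frac12+ib$ with $b>0$, and consider the lattice
$\Lambda_\tau=\mathbb Z+\mathbb Z\tau$ and the rhombus torus
$E_\tau=\mathbb C/\Lambda_\tau$. Its Green function $G(z)$, $z=x+iy$, is
determined by
\[
-\Delta G=\delta_0-\frac1{|E_\tau|},\qquad \int_{E_\tau}G\,dxdy=0.
\]
This paper concerns the even function
\[
G_p(z):=\tfrac12\big(G(z+p)+G(z-p)\big).
\]
We use the standard notation $\wp,\zeta,g_2,g_3$ of Weierstrass, together with
$e_1=\wp(\frac12)$, $\eta_1=2\zeta(\frac12)$, $\eta_2=2\zeta(\frac\tau2)$ and
\[
P(w):=4w^3-g_2w-g_3,\qquad\text{so that}\quad \wp'^2=P(\wp),\quad
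\wp''=\tfrac12P'(\wp).
\]

\medskip
\noindent{\bf Definition.} {\it A critical point $a$ is nontrivial if
$a\neq-a$ in $E_\tau$. For $w=\wp(p)\in\mathbb R$, let $N(w)$ be the number of
pairs $\pm a$ of nontrivial critical points of $G_p$ with $a=\pm\bar a$ in
$E_\tau$.}
\medskip

The value $w=e_1$, for which the two singularities coincide, is allowed.

\subsection{Known results}
Lin and Wang \cite{LW} showed that on any flat torus $G$ has no more than one
pair of nontrivial critical points. For rhombus tori they also located the two
parameters $b_0,b_1$ at which the critical point $\frac12$ degenerates.

\begin{Theorem}[{\cite[Theorems 1.6 and 1.7]{LW}}]\label{thm-LW}
The real quantity $e_1+\eta_1$ increases strictly with $b>0$. There are
$0<b_0<\frac12<b_1<\frac{\sqrt3}2$ such that $e_1+\eta_1=0$ at $b=b_0$ and
$e_1+\eta_1=\frac{2\pi}b$ at $b=b_1$. If $b<b_0$ or $b>b_1$, then $G$ has one
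pair of nontrivial critical points, and they are non-degenerate.
\end{Theorem}

Chen, Fu and Lin bounded the number of pairs of nontrivial critical points of
$G_p$ by three on every torus \cite{CFL}, and computed it for rectangular tori
with $\wp(p)\in\mathbb R$ \cite{CFL-II}. With Song \cite{CFLS}, they then
determined $N(w)$ for all rhombus tori. The parameters $b$ and $\frac1{4b}$ give
similar lattices, so it suffices to take $b\ge\frac12$. To state their results,
put
\[
h:=-\eta_1,\qquad v:=\frac{2\pi}b-\eta_1,\qquad
w^*:=e_1+\frac{3e_1^2-\frac{g_2}4}{w-e_1}\quad(w\ne e_1),
\]
and let $b_2\in(\frac{\sqrt3}2,\frac65)$ be the unique $b>0$ at which
$P'(v)=12v^2-g_2$ vanishes (see Lemma \ref{lem-b2}). The following four theorems
are the main results of \cite{CFLS}, namely Theorems 1.3--1.6 there, with the
thresholds given in Remark 1.7 there.

\begin{theorem}\label{thm1}
For $\frac12\le b<b_1$, the numbers $(d_1,d_2,d_3,d_4)=(h^*,h,v,v^*)$ satisfy
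$d_1<d_2<e_1<d_3<d_4$, and
\[
N=\begin{cases}
0&\text{on }(-\infty,d_1]\cup[d_2,d_3]\cup[d_4,+\infty),\\
1&\text{on }(d_1,d_2)\cup(d_3,d_4).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm2}
For $b=b_1$, the numbers $(d_1,d_2)=(h^*,h)$ satisfy $d_1<d_2<e_1$, and
\[
N=\begin{cases}
0&\text{on }(-\infty,d_1]\cup[d_2,e_1],\\
1&\text{on }(d_1,d_2)\cup(e_1,+\infty).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm3}
For $b_1<b\le b_2$, the numbers $(d_1,d_2,d_3,d_4)=(v^*,h^*,h,v)$ satisfy
$d_1<d_2<d_3<d_4<e_1$, and
\[
N=\begin{cases}
0&\text{on }[d_1,d_2]\cup[d_3,d_4],\\
1&\text{on }(-\infty,d_1)\cup(d_2,d_3)\cup(d_4,+\infty).
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm4}
For $b>b_2$, there is $\kappa\in(h,v)$ such that the numbers
$(d_1,\dots,d_6)=(v^*,\kappa^*,h^*,h,\kappa,v)$ satisfy $d_1<\dots<d_6<e_1$, and
\[
N=\begin{cases}
0&\text{on }(d_2,d_3]\cup[d_4,d_5),\\
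1&\text{on }(-\infty,d_1]\cup\{d_2\}\cup(d_3,d_4)\cup\{d_5\}\cup[d_6,+\infty),\\
2&\text{on }(d_1,d_2)\cup(d_5,d_6).
\end{cases}
\]
For $w\in\{d_2,d_5\}$, the critical points counted by $N(w)$ are degenerate.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.8]{CFLS}}]\label{cor}
If $b>b_1$, then $N(\wp(p))=1$ for every $p\in(0,\frac12)$, and this pair is
degenerate for at most finitely many such $p$.
\end{corollary}

The paper \cite{CFLS} also contains a separate result on general tori for which
$G_p$ has ten critical points. It is independent of the classification and is
not treated here.

\subsection{The new proof}
The statements above are due to \cite{CFLS}; only the proof is new. In
\cite{CFLS}, critical points are identified with intersections of two
conditional stability sets of a generalized Lam\'e equation. That proof rests on
the monodromy theory of the equation and on the description in \cite{CFL-II} of
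the endpoints, cusps, branch points and unbounded arcs of those sets. The
inequality $d_2<d_3$ of Theorem \ref{thm4} requires in addition a deformation of
the sets in $b$ and $p$ \cite[Lemma 5.8]{CFLS}.

We work with the restriction of $G_p$ to an axis instead. On the real axis, the
addition formula gives
\begin{equation}\label{eq-intro}
-2\pi\,\partial_x^2G_p(t)=(h-w)-\tfrac14P'(w)s-\tfrac12P(w)s^2,
\qquad s=\frac1{\wp(t)-w},
\end{equation}
and a rotation gives the analogue on the imaginary axis. Rolle's theorem bounds
the number of critical points by the number of roots of this polynomial in a
suitable interval. Its constant term accounts for the explicit $d_j$, and its
linear term accounts for $b_2$. The inequality $d_2<d_3$ holds because $P'$ is
positive at $h$ and negative on $[\kappa,v]$.

No result of \cite{CFL,CFL-II,CFLS} is used. Apart from classical identities,
the proofs of Theorems \ref{thm1}--\ref{thm4} need only the formula for
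$\nabla G$ and the following consequence of Theorem \ref{thm-LW}, which
translates signs into ranges of $b$:
\begin{equation}\label{eq-signs}
h<e_1\ \text{ for }b\ge\tfrac12,\qquad
\operatorname{sgn}(v-e_1)=\operatorname{sgn}(b_1-b)\ \text{ for }b>0.
\end{equation}

Several ingredients have appeared before. The equation
$\wp(a+p)+\wp(a-p)+2\eta_1=0$ is written as a quadratic in $\wp(a)$ in
\cite[Lemma 8.1]{CFLS}, after the classification has been proved, in order to
locate branch points. The fact that such an equation has four solutions on the
torus also enters the dynamical argument of \cite{CFL}, which follows Bergweiler
and Eremenko \cite{BE}. We borrow the reflection $z\mapsto\frac12-z$ from
\cite{CFLS}, and as in \cite[Lemma 5.5]{CFLS} we obtain $\kappa$ as an extreme
value of the function in Hitchin's formula \cite{Hit}.

\subsection{Applications to the curvature equation}
By \cite[Theorem 1.13]{CFL} and \cite[Section 1.3]{CFLS}, $N(\wp(p))$ is also
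the number of solutions of
\[
\Delta u+e^u=4\pi(\delta_p+\delta_{-p})\quad\text{on }E_\tau,\qquad
u(z)=u(-z)=u(\bar z).
\]
Given this correspondence, which we do not reprove, Theorems
\ref{thm1}--\ref{thm4} yield the solution counts of
\cite[Theorems 1.9--1.12]{CFLS}.

Section \ref{sec2} derives \eqref{eq-intro}, and Section \ref{sec3} counts the
critical points on one axis. The counts for the two axes are added in Sections
\ref{sec4} and \ref{sec5}. Corollary \ref{cor} is proved in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

To treat both axes at once, in this section and in Section \ref{sec31} we take
any lattice
\[
\Lambda=\mathbb Z(\ell+i\ell')+\mathbb Z(\ell-i\ell'),\qquad \ell,\ell'>0,
\]
and let $G,G_p,\wp,\zeta,P$ refer to $\Lambda$. Since $\bar\Lambda=\Lambda$, the
functions $\wp$ and $\zeta$ commute with complex conjugation. Define the real
numbers
\[
e:=\wp(\ell),\qquad c:=-\zeta(\ell)/\ell .
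\]

\subsection{Real values of $\wp$}
The points $\ell$ and $i\ell'$ represent the same half period, and the open
segments $(0,\ell)$ and $(0,i\ell')$ contain no point of $\frac12\Lambda$. On
these segments $\wp$ is real and $\wp'\neq0$. As $\wp(z)\sim z^{-2}$ at $0$, it
follows that $\wp$ decreases from $+\infty$ to $e$ along $(0,\ell]$ and
increases from $-\infty$ to $e$ along $(0,i\ell']$. Moreover, $\wp'$ is real on
the first segment and purely imaginary on the second, and $e$ is a simple root
of $P$. Hence
\begin{equation}\label{eq-P}
\operatorname{sgn}P(w)=\operatorname{sgn}(w-e)\quad(w\in\mathbb R),
\qquad P'(e)>0.
\end{equation}
The condition $a=\pm\bar a$ in $\mathbb C/\Lambda$ means that $\wp(a)$ is real.
Thus the pairs $\pm a$ with $a\neq-a$ and $a=\pm\bar a$ are represented, once
each, by the points of $(0,\ell)\cup(0,i\ell')$.

We shall use the addition formula
\begin{equation}\label{eq-add}
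\zeta(z+p)+\zeta(z-p)=2\zeta(z)+\frac{\wp'(z)}{\wp(z)-\wp(p)}.
\end{equation}
Exchange $z$ and $p$ in it and differentiate with respect to $p$. With
$w=\wp(p)$, the result is
\begin{equation}\label{eq-add2}
\frac{\wp(z+p)+\wp(z-p)}2
=w+\frac{P'(w)}{4(\wp(z)-w)}+\frac{P(w)}{2(\wp(z)-w)^2}.
\end{equation}
For $p=\ell$ this reads
\begin{equation}\label{eq-star}
\wp(\ell\pm z)=\wp(z)^*,\qquad\text{where}\quad w^*:=e+\frac{P'(e)}{4(w-e)}.
\end{equation}
By \eqref{eq-P}, $w\mapsto w^*$ is a decreasing involution of each of the
intervals $(-\infty,e)$ and $(e,+\infty)$.

\subsection{The derivative of $G_p$ along the real axis}
By \cite[Lemma 2.3]{LW}, we have $-4\pi\partial_zG=\zeta(z)-L(z)$, where $L$ is
the $\mathbb R$-linear map with $L(\omega)=\zeta(z+\omega)-\zeta(z)$ for
$\omega\in\Lambda$. Since $L(2\ell)=2\zeta(\ell)$, we have $L(t)=-ct$ for real
$t$.

Let $w=\wp(p)\in\mathbb R$. Then $G_p(\bar z)=G_p(z)$, so $\partial_yG_p$ and
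$\partial_x\partial_yG_p$ vanish on the real axis. Therefore the critical points
of $G_p$ in $(0,\ell)$ are the zeros of the real function
\[
F_w(t):=-2\pi\,\partial_xG_p(t)=\tfrac12\big(\zeta(t+p)+\zeta(t-p)\big)+ct,
\]
and a multiple zero is a degenerate critical point. From \eqref{eq-add} and
\eqref{eq-add2} we get
\begin{align}
F_w(t)&=Z(t)+\frac{\wp'(t)}{2(\wp(t)-w)},
&Z(t)&:=\zeta(t)+ct,\label{eq-F}\\
F_w'(t)&=Q_w\Big(\frac1{\wp(t)-w}\Big),
&Q_w(s)&:=c-w-\tfrac14P'(w)s-\tfrac12P(w)s^2.\label{eq-Q}
\end{align}
At the endpoints,
\begin{equation}\label{eq-ends}
F_w(0)=0,\quad F_w'(0)=c-w;\qquad
F_w(\ell)=0,\quad F_w'(\ell)=c-w^*\quad\text{if }w\ne e.
\end{equation}
The variable $s=1/(\wp(t)-w)$ has positive derivative wherever it is finite in
$(0,\ell)$. So zeros of $F_w'$ in $(0,\ell)$ give roots of $Q_w$ of the same
multiplicity.

\section{The rhombus torus}\label{sec3}

\subsection{Critical points on one axis}\label{sec31}
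We begin with the case in which $[0,\ell]$ contains no singularity of $G_p$.

\begin{lemma}\label{lem1}
\begin{itemize}
\item[(1)] Let $w<e$. If $w<c$ and $w^*<c$, then $F_w$ has exactly one zero in
$(0,\ell)$, and it is simple. Otherwise $F_w$ has no zero in $(0,\ell)$.
\item[(2)] If $c<e$, then $c^*<c$ and $P'(c)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The function $F_w$ is smooth on $[0,\ell]$ and vanishes at both ends, and
$s$ increases from $0$ to $s_1=1/(e-w)$. Suppose that $F_w$ has $k$ zeros in
$(0,\ell)$, counted with multiplicity. By Rolle's theorem, $Q_w$ has at least
$k+1$ roots in $(0,s_1)$. By \eqref{eq-P}, $Q_w$ is a quadratic with positive
leading coefficient. Hence $k\le1$, and $k=1$ forces both $Q_w(0)=c-w$ and
$Q_w(s_1)=c-w^*$ to be positive. Conversely, if both are positive, then by
\eqref{eq-ends} $F_w$ is positive just after $0$ and negative just before
$\ell$, so $k=1$.

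(2) Take $w=c$. One root of $Q_c$ is $0$, and the other lies in $(0,s_1)$ by
Rolle's theorem. Thus $-\frac14P'(c)=Q_c'(0)<0$ and $c-c^*=Q_c(s_1)>0$.
\end{proof}

For $w\ge e$, choose $p\in(0,\ell]$ with $\wp(p)=w$, and let $\nu(w)$ be the
number of distinct zeros of $F_w$ in the interval
$(0,p)=\{t\in(0,\ell):\wp(t)>w\}$.

\begin{lemma}\label{lem2}
\begin{itemize}
\item[(1)] If $e\le w<c$, then $\nu(w)=1$ and the zero is simple.
\item[(2)] If $c\le e$ or $P'(c)\ge0$, then $\nu(w)=0$ for all
$w\ge\max\{c,e\}$.
\item[(3)] If $c>e$ and $P'(c)<0$, then there is $d>c$ such that
\[
\nu(c)=\nu(d)=1,\qquad \nu=2\ \text{ on }(c,d),\qquad
\nu=0\ \text{ on }(d,+\infty).
\]
The zero for $w=d$ is double, and $P'<0$ on $[c,d]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w\ge e$. On $(0,p)$ the variable $s$ increases from $0$ to $+\infty$. Also
$F_w(0)=0$, and $F_w(t)\to-\infty$ as $t\uparrow p$ because of the pole of
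$\zeta$. By \eqref{eq-P}, $Q_w$ is concave and tends to $-\infty$ as
$s\to+\infty$; it is linear when $w=e$. Counting with multiplicity, Rolle's
theorem gives
\begin{equation}\label{eq-Rolle}
\#\{\text{zeros of $F_w$ in }(0,p)\}\le\#\{\text{positive roots of }Q_w\}\le2.
\end{equation}

(1) Since $Q_w(0)>0$, the polynomial $Q_w$ has just one positive root, which is
simple, and $F_w>0$ just after $0$. So $F_w$ changes sign in $(0,p)$, and
\eqref{eq-Rolle} gives the claim.

(2) Put $m=\max\{c,e\}$. By the hypothesis and \eqref{eq-P}, all coefficients of
$Q_m$ are nonpositive, and not all are zero. Thus $F_m<0$ on
$\{t\in(0,\ell):\wp(t)>m\}$. Since $\wp'<0$ on $(0,\ell)$, formula \eqref{eq-F}
gives $F_w(t)\le F_m(t)<0$ whenever $m\le w<\wp(t)$.

(3) Here $Q_c(0)=0$ and $Q_c'(0)>0$, so $F_c>0$ just after $0$, and $\nu(c)=1$
as in (1). To treat $w>c$, we solve the equation $F_w(t)=0$ for $w$. We have
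\[
Z''=-\wp'>0\ \text{ on }(0,\ell),\qquad Z(0+)=+\infty,\qquad Z(\ell)=0,\qquad
Z'(\ell)=c-e>0.
\]
Hence $Z$ has a single zero $t_0$ in $(0,\ell)$, and is positive before it and
negative after it. On $(0,t_0)$ consider Hitchin's function
$f:=\wp+\wp'/(2Z)$. It satisfies $f<\wp$ and
\begin{equation}\label{eq-f}
(\wp-w)F_w=Z\cdot(f-w).
\end{equation}
By \eqref{eq-F}, $Z>0$ at every zero of $F_w$ in $(0,p)$. It follows that these
zeros are exactly the zeros of $f-w$ in $(0,t_0)$, with the same multiplicities.

For small $t>0$ we have $0<F_c(t)=O(t^3)$ by \eqref{eq-Q}, and so
$0<f(t)-c=O(t^2)$ by \eqref{eq-f}. On the other hand, $f(t)\to-\infty$ as
$t\uparrow t_0$. Therefore $f$ attains a maximum $d>c$ in $(0,t_0)$. Then $f-w$
has no zero for $w>d$, a multiple zero for $w=d$, and at least two distinct
zeros for $c<w<d$. The bound \eqref{eq-Rolle} now gives the stated values of
$\nu$, and shows that the zero for $w=d$ is double.

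Finally, let $w\in[c,d]$. By \eqref{eq-Rolle}, $Q_w$ has a positive root. Its
constant term is nonpositive and its leading coefficient is negative, so its
linear coefficient $-\frac14P'(w)$ must be positive.
\end{proof}

Let $n(w)$ denote the number of critical points of $G_p$ in $(0,\ell)$.

\begin{corollary}\label{cor-n}
\begin{itemize}
\item[(1)] If $c<e$, then $n=1$ on $(c^*,c)$ and $n=0$ elsewhere.
\item[(2)] If $c=e$, then $n=1$ on $(-\infty,e)$ and $n=0$ elsewhere.
\item[(3)] If $c>e$, then $n=1$ on $(-\infty,e]$, and $n(w)=\nu(w)+\nu(w^*)$ for
$w>e$.
\end{itemize}
\end{corollary}

\begin{proof}
For $w<e$, use Lemma \ref{lem1}(1). By definition $n(e)=\nu(e)$. For $w>e$, the
identity $G_p(\ell-z)=G_{\ell-p}(z)$ matches the critical points of $G_p$ in
$(p,\ell)$ with those of $G_{\ell-p}$ in $(0,\ell-p)$, and it preserves
degeneracy. By \eqref{eq-star}, this gives $n(w)=\nu(w)+\nu(w^*)$. Now apply
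Lemma \ref{lem2}(1) and (2).
\end{proof}

\subsection{The two axes of $E_\tau$}\label{sec32}
From now on, symbols without a tilde refer to $\Lambda_\tau$. By Section
\ref{sec2},
\[
N(w)=N_1(w)+N_2(w),
\]
where $N_1$ and $N_2$ count the critical points of $G_p$ in $(0,\frac12)$ and in
$(0,ib)$, respectively.

For $N_1$ take $\Lambda=\Lambda_\tau$. Then $(\ell,\ell')=(\frac12,b)$, $e=e_1$
and $c=h$. For every $b\ge\frac12$ we have $h<e_1$ by \eqref{eq-signs}, so Lemma
\ref{lem1}(2) and Corollary \ref{cor-n}(1) give
\begin{equation}\label{eq-N1}
h^*<h<e_1,\qquad P'(h)>0,\qquad
N_1=\begin{cases}1&\text{on }(h^*,h),\\0&\text{elsewhere.}\end{cases}
\end{equation}

For $N_2$ take $\Lambda=i\Lambda_\tau$, so that $(\ell,\ell')=(b,\frac12)$, and
mark its data with a tilde. The map $z\mapsto iz$ is an isometry from
$\mathbb C/i\Lambda_\tau$ onto $E_\tau$ which takes $(0,b)$ to $(0,ib)$, and
$\tilde\wp(z)=-\wp(iz)$, $\tilde\zeta(z)=i\zeta(iz)$. Since $2ib=2\tau-1$,
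Legendre's relation $\tau\eta_1-\eta_2=2\pi i$ gives
$\zeta(ib)=\eta_2-\frac12\eta_1=-ibv$. Consequently
\begin{equation}\label{eq-rot}
N_2(w)=\tilde n(-w),\qquad \tilde e=-e_1,\qquad \tilde c=-v,\qquad
\tilde P'(-w)=P'(w),
\end{equation}
and the involution \eqref{eq-star} of $i\Lambda_\tau$ sends $-w$ to $-w^*$.

\section{The case $\tau=\frac12+ib$ with $b>b_1$}\label{sec4}

We first determine the sign of $P'(v)$. In \cite[Lemma 5.4]{CFLS} this is
deduced from the work of Chen and Lin \cite{CL} on the Eisenstein series of
weight two. Here is a direct proof.

\begin{lemma}\label{lem-b2}
There is $b_2\in(\frac{\sqrt3}2,\frac65)$ such that
$\beta:=P'(v)=12v^2-g_2$ has the sign of $b_2-b$ for all $b>0$.
\end{lemma}

\begin{proof}
For $b\le b_1$ we have $\tilde c\le\tilde e$ by \eqref{eq-signs}, so
$\beta=\tilde P'(\tilde c)>0$ by Lemma \ref{lem1}(2) and \eqref{eq-P}. In terms
of the normalized Eisenstein series, $\eta_1=\frac{\pi^2}3E_2$,
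$g_2=\frac{4\pi^4}3E_4$ and $g_3=\frac{8\pi^6}{27}E_6$. Ramanujan's equations
\cite{Ram} then read
\[
\frac{d\eta_1}{db}=\frac{g_2-12\eta_1^2}{24\pi},\qquad
\frac{dg_2}{db}=\frac{3g_3-2\eta_1g_2}{\pi}.
\]
Substituting $\eta_1=\frac{2\pi}b-v$, we find
\[
\frac{dv}{db}=\frac\beta{24\pi}-\frac{2v}b,\qquad
\frac{d\beta}{db}=\frac3\pi P(v)-\frac{4\beta}b,\qquad
\frac d{db}(b^4\beta)=\frac3\pi b^4P(v).
\]
For $b>b_1$ we have $v<e_1$ and hence $P(v)<0$. So $b^4\beta$ is strictly
decreasing there, and it remains to check two values.

At $b=\frac{\sqrt3}2$ the lattice is hexagonal, so $g_2=0$,
$\eta_1=2\pi/\sqrt3$ and $\beta=16\pi^2>0$. At $b=\frac65$ the number
$q=e^{2\pi i\tau}$ has $|q|<10^{-3}$. The series $E_2=1-24\sum\sigma_1(n)q^n$
and $E_4=1+240\sum\sigma_3(n)q^n$, in which $\sigma_k(n)\le n^{k+1}$, give
$|E_2-1|<0.03$ and $E_4>0.75$. Thus
\[
\beta=\frac{4\pi^4}3\Big[\Big(E_2-\frac5\pi\Big)^2-E_4\Big]
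<\frac{4\pi^4}3\big(0.63^2-0.75\big)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm4}]
Let $b>b_1$. Then $h<v<e_1$ by \eqref{eq-signs}. Since $w\mapsto w^*$ is
decreasing on $(-\infty,e_1)$, it follows from \eqref{eq-N1} that
\[
v^*<h^*<h<v<e_1.
\]
We have $\tilde c>\tilde e$. Put $\mu(w):=\tilde\nu(-w)$ for $w<e_1$. By
Corollary \ref{cor-n}(3) and \eqref{eq-rot},
\begin{equation}\label{eq-N2}
N_2(w)=\begin{cases}\mu(w)+\mu(w^*)&\text{if }w<e_1,\\
1&\text{if }w\ge e_1.\end{cases}
\end{equation}
By Lemma \ref{lem2}(1), $\mu=1$ on $(v,e_1)$. The involution maps this interval
onto $(-\infty,v^*)$.

{\bf Case 1.} $b\le b_2$. Then $P'(v)\ge0$, so $\mu=0$ on $(-\infty,v]$ by Lemma
\ref{lem2}(2). Hence $N_2=1$ on $(-\infty,v^*)\cup(v,+\infty)$ and $N_2=0$
elsewhere. Adding \eqref{eq-N1} proves Theorem \ref{thm3}.

{\bf Case 2.} $b>b_2$. Then $P'(v)<0$, and Lemma \ref{lem2}(3) provides
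$\kappa:=-\tilde d<v$ such that
\[
\mu(\kappa)=\mu(v)=1,\qquad \mu=2\ \text{ on }(\kappa,v),\qquad
\mu=0\ \text{ on }(-\infty,\kappa),
\]
and $P'<0$ on $[\kappa,v]$. But $h<v$, and $P'(h)>0$ by \eqref{eq-N1}. Therefore
$h<\kappa$, and
\[
v^*<\kappa^*<h^*<h<\kappa<v<e_1.
\]
Now \eqref{eq-N2} becomes
\[
N_2=\begin{cases}
0&\text{on }(\kappa^*,\kappa),\\
1&\text{on }(-\infty,v^*]\cup\{\kappa^*,\kappa\}\cup[v,+\infty),\\
2&\text{on }(v^*,\kappa^*)\cup(\kappa,v).
\end{cases}
\]
Adding \eqref{eq-N1} gives the values of $N$ in Theorem \ref{thm4}. For
$w=\kappa$ the critical point comes from the double zero in Lemma \ref{lem2}(3),
and for $w=\kappa^*$ it is the reflection of that point. Both are therefore
degenerate.
\end{proof}

\section{The case $\tau=\frac12+ib$ with $b\in[\frac12,b_1]$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $b=b_1$ we have $\tilde c=\tilde e$. By Corollary \ref{cor-n}(2) and
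\eqref{eq-rot}, $N_2=1$ on $(e_1,+\infty)$ and $N_2=0$ elsewhere. Add
\eqref{eq-N1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\frac12\le b<b_1$ we have $\tilde c<\tilde e$. By Lemma \ref{lem1}(2) and
\eqref{eq-rot}, $e_1<v<v^*$. By Corollary \ref{cor-n}(1), $N_2=1$ on $(v,v^*)$
and $N_2=0$ elsewhere. Add \eqref{eq-N1}.
\end{proof}

\section{Further results for $p\in(0,\frac12)$}\label{sec6}

As in \cite[Section 8]{CFLS}, the finiteness in Corollary \ref{cor} comes from
analytic dependence on $p$.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $b>b_1$. For $p\in(0,\frac12)$ we have $\wp(p)>e_1$, so $N_1=0$ and $N_2=1$.
The function $(p,y)\mapsto\partial_yG_p(iy)$ is real analytic on
$\mathbb R\times(0,b)$. For each $p\in(0,\frac12]$ it has exactly one zero
$y(p)\in(0,b)$, and this zero is simple, by Lemmas \ref{lem1}(1) and
\ref{lem2}(1) for $i\Lambda_\tau$. The same holds for $p=0$, because
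$G_0(iy)=G_{1/2}(i(b-y))$. By the implicit function theorem, $y(p)$ is real
analytic on the closed interval $[0,\frac12]$, and so is $\det D^2G_p(iy(p))$.
At $p=0$ this is the Hessian determinant of $G$ at a nontrivial critical point,
which is nonzero by Theorem \ref{thm-LW}. Hence it has only finitely many zeros
in $[0,\frac12]$.
\end{proof}

\end{document}
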